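\documentclass[12pt,fleqn,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ls}{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Resolvent Proof of the Maximal Speed Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the maximal speed bound of Arbunich, Pusateri,
Sigal and Soffer for Schr\"odinger operators with Kato potentials, with the
same hypotheses and the same speed. It consists of one Neumann series and one
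integral in the complex plane, and uses no propagation observables, commutator
expansions or induction. We also deduce the bound for time-dependent
potentials, with the rate $t^{-1}$ in place of $t^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Sigal and Soffer \cite{SS} proved that a quantum system of bounded energy
stays, up to tails which decay in time, in a ball whose radius grows linearly.
Arbunich, Pusateri, Sigal and Soffer \cite{APSS} extended this \emph{maximal
propagation speed} (MPS) bound to all Kato potentials. They showed that the
radius can be taken to grow at any speed exceeding the largest momentum
available in the given energy interval.

We derive their theorem from a time-independent fact. At distance $\eta$ from
the real axis, the resolvent decays in space at the exponential rate $\eta/v$,
for every such speed $v$ and all small $\eta$. Over a distance $vt$, this decay
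cancels the growth $e^{\eta t}$ of the function $e^{-izt}$, and the MPS bound
follows by integration in $z$. Arguments of this type are familiar for bounded
Hamiltonians on lattices, and one was recently used to prove a Lieb--Robinson
bound \cite{BLPS}. We show that such an argument also works for an unbounded
kinetic energy, with no loss in the speed.

Sections \ref{sec:results} and \ref{sec:td} contain the statements for
time-independent and time-dependent potentials. The main theorem is proved in
Section \ref{sec:pf1}. Section \ref{sec:pf2} and Appendix \ref{sec:app} are
needed only for time-dependent potentials.

We write $A\ls B$ if $A\le CB$, where $C$ may depend on the Hamiltonian, the
energy interval and cut-off, the speeds $v,c$ and the order of decay. It never
depends on times, radii, distances or the spectral parameter $z$. Also,
$\lan y\ran:=(1+|y|^2)^{1/2}$.

\section{Setting and results for time-independent potentials}\label{sec:results}

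Let $H=-\frac12\Delta+V(x)$ on $L^2(\R^d)$, where $V$ is real and
\begin{align}\label{V}
\|Vu\|\le a_0\|\tfrac12\Delta u\|+b_0\|u\|
\quad\text{for some } 0\le a_0<1,\ b_0>0.
\end{align}
By the Kato--Rellich theorem \cite[Theorem X.12]{RS}, $H$ is self-adjoint and
bounded below on the Sobolev space $\cD:=H^2(\R^d)$. We give $\cD$ the norm
$\|(H+i)u\|$, which by \eqref{V} is equivalent to the Sobolev norm. In
particular, $p(H+i)^{-1}$ is bounded, where $p:=-i\nabla$.

Fix an interval $I\subset\R$, with characteristic function $\chi_I$, and set
\begin{align}\label{k}
k:=\||p|\chi_I(H)\|=\|p\chi_I(H)\|.
\end{align}
This number is finite if $I$ is bounded above. As in \cite{APSS}, functions in
$C_0^\infty(I)$ have compact support in the interior of $I$. We denote by
$\chi^+_\rho$ and $\chi^-_\rho$ the characteristic functions of
$\{|x|\ge\rho\}$ and $\{|x|\le\rho\}$.

\begin{thm}[Maximal propagation speed bound]\label{thm:main}
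Assume \eqref{V}. Let $g\in C_0^\infty(I)$, let $v>k$ and let $n\ge1$ be an
integer. Then, for all $t\in\R$ and $b,\sigma>0$,
\begin{align}\label{main}
\|\chi^+_{b+v|t|+\sigma}\,e^{-iHt}g(H)\,\chi^-_b\|\ls\sigma^{-n}.
\end{align}
In particular, if $c>k$, then for all $t>1$ and $0<b<a$,
\begin{align}\label{mps}
\|\chi^+_{ct+a}\,e^{-iHt}g(H)\,\chi^-_b\|\ls t^{-n}.
\end{align}
\end{thm}

To pass from \eqref{main} to \eqref{mps}, take $k<v<c$ and
$\sigma=(c-v)t+a-b$. Estimate \eqref{mps} is \cite[Theorem 2.1]{APSS}, without
the restriction $a\ls t$ made there.

\medskip
{\it Earlier results.}
The proofs in \cite{SS,Sk,APSS}, and the extensions in \cite{AFPS,BFL,HLS}, are
based on propagation observables. In \cite{APSS}, one differentiates the
expectation of a moving spatial cut-off and expands its commutator with the
energy cut-off to arbitrary order. The errors are then removed by an induction
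over a class of cut-offs. None of these steps occurs below. The only tool we
keep is the Helffer--Sj\"ostrand formula \cite{HS,Dav}, which \cite{APSS} uses
to derive the expansion.

Two other methods are known, but they do not give Theorem \ref{thm:main}. Sigal
and Wu \cite{SW} conjugate $e^{-iHt}$ itself by exponential weights. This
requires a bounded group velocity and, as they point out, excludes
$-\Delta+V$. One can also estimate functions of $H$ through the finite speed of
the wave equation \cite{CGT,Rem}. The speed obtained in that way is governed by
the height of $I$ above the bottom of the spectrum, rather than by $k$.

The exponential conjugation in Lemma \ref{lem:res} is due to Combes and Thomas
\cite{CT}. Germinet and Klein \cite{GK} combined it with the
Helffer--Sj\"ostrand formula to prove the rapid off-diagonal decay of $g(H)$,
which corresponds to $t=0$ in \eqref{main}. Theirs is the closest earlier
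argument. For the lattice version with contour integrals, see
\cite[Chapter 10]{AW} and \cite{BLPS}. What we add is the observation that the
elementary bound \eqref{pR} below gives the Combes--Thomas rate
$|\mathrm{Im}\,z|/v$ for every $v>k$, so that the same integral controls all
times.

\medskip
{\it Light cone.}
Let $\alpha_t(A):=e^{iHt}Ae^{-iHt}$ and $k<v<c$. If $\rho>b+c|t|$, then
$\rho-b-v|t|\ge(1-v/c)(\rho-b)$. So \eqref{main}, at time $-t$, gives
\begin{align*}
\|\chi^+_\rho\,\alpha_t(g(H)\chi^-_b)\|\ls(\rho-b)^{-n}.
\end{align*}

\medskip
{\it Weighted estimates.}
For $\beta>0$ and $t>1$, split $\lan x\ran^{-\beta}$ at the radius
$b=(c-v)t/2$. The outer part is $O(t^{-\beta})$, and \eqref{main} applies to
the inner part with $\sigma=b$ and $n\ge\beta$. Hence
\begin{align*}
\|\chi^+_{ct}\,e^{-iHt}g(H)\lan x\ran^{-\beta}\|\ls t^{-\beta}.
\end{align*}

\medskip
{\it Approach.}
The constant $k$ enters through a spectral projection of $H$, which does not
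commute with functions of $x$. This is the source of the commutator expansions
in earlier proofs. We keep the two apart. The spatial weight is moved only
through the differential operator $H-z$, where the Leibniz rule is exact. What
remains is the operator $p(H-z)^{-1}$. It contains no weight, so the sharp
projection $\chi_I(H)$ can be inserted in it at no cost.

\section{Time-dependent potentials}\label{sec:td}

Now let $H_t:=H+W_t$ for $t\ge0$, where $W_t(x)$ is real, jointly measurable
and satisfies
\begin{align}\label{W}
\|\partial_x^\alpha W_t\|_\infty\ls\lan t\ran^{-\mu-|\alpha|}
\quad\text{for } |\alpha|\le2,\ \text{ with } \mu>1.
\end{align}
The unitary propagator $U(t,s)$ of $H_t$ is the sum of the Dyson series, which
is obtained by iterating Duhamel's formula
\begin{align}\label{duh}
U(t,s)=e^{-iH(t-s)}-i\int_s^te^{-iH(t-r)}W_rU(r,s)\,dr.
\end{align}
The group $e^{-iHt}$ is isometric on $\cD$, and
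$M:=\int_0^\infty\|W_r\|_{\cD\to\cD}\,dr$ is finite. So the $j$-th term of the
series has norm at most $M^j/j!$ on $\cD$, and
\begin{align}\label{UD}
\|U(t,s)\|_{\cD\to\cD}\le e^M\qquad(t,s\ge0).
\end{align}
Put $U_t:=U(t,0)$. If $A$ is bounded on both $L^2$ and $\cD$, then \eqref{UD}
justifies the product rule, which gives
\begin{align}\label{heis}
U_t^{-1}AU_t=A+i\int_0^tU_r^{-1}[H_r,A]U_r\,dr\quad\text{on }\cD.
\end{align}
The initial states are prepared with the asymptotic energy cut-off of
\cite{SS}. We recall its construction from \cite[Section 3]{APSS}.

\begin{prop}[Asymptotic energy cut-off]\label{prop:g+}
Assume \eqref{V} and \eqref{W}, and let $g\in C_0^\infty(I)$. Then
$g_+(H):=\lim_{t\to\infty}U_t^{-1}g(H)U_t$ exists in norm, and
\begin{align}\label{pull}
\|U_tg_+(H)-g(H)U_t\|\ls\lan t\ran^{-\mu}.
\end{align}
\end{prop}

\begin{proof}
Take $A=g(H)$ in \eqref{heis}. By Lemma \ref{lem:comm}, the integrand has norm
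$\|[W_r,g(H)]\|\ls\lan r\ran^{-\mu-1}$. So the integral converges, and its
tail over $(t,\infty)$ is $O(\lan t\ran^{-\mu})$.
\end{proof}

\begin{thm}[Maximal speed for time-dependent potentials]\label{thm:td}
Assume \eqref{V} and \eqref{W}. Let $g\in C_0^\infty(I)$ be real and let $c>k$.
Then, for all $t>1$ and $0<b<a$,
\begin{align}\label{mps-td}
\|\chi^+_{ct+a}\,U_tg_+(H)\,\chi^-_b\|\ls t^{-1}.
\end{align}
\end{thm}

This contains \cite[Theorem 3.3]{APSS}, where the rate is $t^{-1/2}$. A version
of that theorem under weaker assumptions on $W_t$, which we do not consider, is
proved in \cite{AFPS}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}

We write $z=E+i\eta$ and $R(z):=(H-z)^{-1}$, so that $\|R(z)\|\le|\eta|^{-1}$.

\begin{lemma}\label{lem:res}
There is $\eta_0>0$ such that, for $E\in\supp g$, $0<|\eta|\le\eta_0$ and
$\rho,b>0$,
\begin{align}\label{res}
\|\chi^+_\rho R(z)\chi^-_b\|\ls|\eta|^{-1}e^{-|\eta|(\rho-b)/v}.
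\end{align}
\end{lemma}

\begin{proof}
Insert $1=\chi_I(H)+\chi_{\R\setminus I}(H)$ between $p$ and $R(z)$. Since
$\supp g$ is a compact subset of the interior of $I$, we get
\begin{align}\label{pR}
\|pR(z)\|\le\frac{k}{|\eta|}
+\|p(H+i)^{-1}\|\sup_{\lambda\in\R\setminus I}\frac{|\lambda+i|}{|\lambda-E|}
\le\frac{k}{|\eta|}+C.
\end{align}
Let $\kappa:=|\eta|/v$ and $w(x):=e^{-\lan\kappa x\ran}$. From
$|\nabla\lan y\ran|\le1$ and $0\le\Delta\lan y\ran\le d$, we have
$|\nabla w|\le\kappa w$ and $|\Delta w|\le d\kappa^2w$. The function $w$ and
its derivatives are bounded, so $w\cD\subset\cD$. By the Leibniz rule,
\begin{align}\label{leib}
(H-z)\,wR(z)=w\,(1+BR(z)),\qquad
B:=-\frac{\nabla w}{w}\cdot\nabla-\frac{\Delta w}{2w}.
\end{align}
By \eqref{pR},
\begin{align*}
\|BR(z)\|\le\kappa\Big(\frac{k}{|\eta|}+C\Big)+\frac{d\kappa^2}{2|\eta|}
=\frac kv+C'|\eta|.
\end{align*}
Since $v>k$, we can fix $\eta_0>0$ with $\theta:=k/v+C'\eta_0<1$. The Neumann
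series then gives $\|(1+BR(z))^{-1}\|\le(1-\theta)^{-1}$, and \eqref{leib}
becomes
\begin{align*}
R(z)\,w=w\,R(z)\,(1+BR(z))^{-1}.
\end{align*}
Multiply this by $\chi^+_\rho$ on the left and by the bounded function
$w^{-1}\chi^-_b$ on the right. Since $\chi^+_\rho w\le e^{-\kappa\rho}$ and
$w^{-1}\chi^-_b\le e^{1+\kappa b}$, we obtain \eqref{res}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Choose $\tau\in C_0^\infty((-\eta_0,\eta_0))$ equal to $1$ near $0$, and set
\begin{align*}
\tilde g(z):=\tau(\eta)\sum_{j=0}^ng^{(j)}(E)\frac{(i\eta)^j}{j!},
\qquad\bar\partial:=\tfrac12(\partial_E+i\partial_\eta).
\end{align*}
Under $\bar\partial$, the sum telescopes to
$\frac12g^{(n+1)}(E)(i\eta)^n/n!$. Since $\tau'$ vanishes near $0$, it follows
that $|\bar\partial\tilde g(z)|\ls|\eta|^n$.

The Cauchy--Pompeiu formula states that, for $F\in C_0^\infty(\C)$,
\begin{align*}
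F(\lambda)=\frac1\pi\int\bar\partial F(z)\,(\lambda-z)^{-1}\,dE\,d\eta.
\end{align*}
We apply it to $F(z)=e^{-izt}\tilde g(z)$. As $e^{-izt}$ is entire and
$\tilde g=g$ on $\R$, the spectral theorem gives the Helffer--Sj\"ostrand
formula
\begin{align}\label{HS}
e^{-iHt}g(H)=\frac1\pi\int\bar\partial\tilde g(z)\,e^{-izt}R(z)\,dE\,d\eta.
\end{align}
The integral converges in norm because $n\ge1$, and Lemma \ref{lem:res} applies
at every non-real point of $\supp\tilde g$. Take $\rho=b+v|t|+\sigma$ and use
$|e^{-izt}|\le e^{|\eta||t|}$. Then
\begin{align*}
\|\chi^+_\rho e^{-iHt}g(H)\chi^-_b\|
&\ls\int_0^{\eta_0}\eta^{n-1}e^{\eta|t|}\,e^{-\eta|t|-\eta\sigma/v}\,d\eta\\
&\le(n-1)!\,(v/\sigma)^n.
\end{align*}
This proves \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{thm:td}}\label{sec:pf2}

We combine Theorem \ref{thm:main}, for $n=1$, with Gronwall's inequality. Fix
$v\in(k,c)$ and a unit vector $\phi=\chi^-_b\phi$. Choose $h\in C_0^\infty(I)$
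with $hg=g$, and set
\begin{align*}
\psi_t:=g(H)U_t\phi,\qquad S_t:=e^{-iHt}h(H),\qquad K_t:=[g(H),W_t].
\end{align*}
Applying $g(H)=h(H)g(H)$ to \eqref{duh} gives
\begin{align}\label{duh2}
\psi_t=e^{-iHt}g(H)\phi-i\int_0^tS_{t-r}u_r\,dr,
\end{align}
where $u_r:=g(H)W_rU_r\phi=W_r\psi_r+K_rU_r\phi$.

We measure the part of a vector which lies outside the light cone by the
seminorm
\begin{align*}
N_t(u):=\sup_{0<\sigma\le L}\sigma\,\|\chi^+_{b+vt+\sigma}u\|\le L\|u\|.
\end{align*}
The parameter $L$ only ensures finiteness, and no constant below depends on it.

Let $0\le r\le t$ and $\rho:=b+vr+\sigma/2$, so that
$b+vt+\sigma=\rho+v(t-r)+\sigma/2$. Write $u=\chi^+_\rho u+\chi^-_\rho u$ and
apply \eqref{main}, with $h$ in place of $g$, to the second term. This gives
\begin{align*}
\|\chi^+_{b+vt+\sigma}S_{t-r}u\|\ls\|\chi^+_{b+vr+\sigma/2}u\|+\sigma^{-1}\|u\|,
\end{align*}
and therefore
\begin{align}\label{NS}
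N_t(S_{t-r}u)\ls N_r(u)+\|u\|.
\end{align}

Let $m(t):=N_t(\psi_t)$. This function is bounded, and it is measurable because
it is a supremum of continuous functions. We have
$\|u_r\|\ls\lan r\ran^{-\mu}$. Since $W_r$ is a multiplication operator,
$N_r(W_r\psi_r)\ls\lan r\ran^{-\mu}m(r)$. Lemma \ref{lem:source} gives
$N_r(K_rU_r\phi)\ls\lan r\ran^{-\mu}$, and \eqref{main} gives
$N_t(e^{-iHt}g(H)\phi)\ls1$. So \eqref{duh2} and \eqref{NS} imply
\begin{align*}
m(t)\ls1+\int_0^t\lan r\ran^{-\mu}\,(1+m(r))\,dr.
\end{align*}
Since $\mu>1$, Gronwall's inequality yields $m(t)\ls1$. As $L$ and $\phi$ are
arbitrary, we conclude that
\begin{align*}
\|\chi^+_{b+vt+\sigma}\,g(H)U_t\,\chi^-_b\|\ls\sigma^{-1}
\qquad(t\ge0,\ \sigma>0).
\end{align*}
Taking $\sigma=(c-v)t+a-b$ and using \eqref{pull}, we obtain \eqref{mps-td}.
\qed

\appendix
\section{Commutator estimates}\label{sec:app}

The two lemmas below are variants of \cite[Lemmas A.2 and A.3]{APSS}.

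\begin{lemma}\label{lem:comm}
Let $f(x)$ be bounded together with its derivatives of order at most two. Then
\begin{align}\label{comm}
\|[g(H),f]\|_{L^2\to\cD}\ls\|[H,f]\|_{\cD\to L^2}
\ls\|\nabla f\|_\infty+\|\Delta f\|_\infty,
\end{align}
with constants independent of $f$. In particular, $K_t=[g(H),W_t]$ satisfies
$\|K_t\|_{L^2\to\cD}\ls\lan t\ran^{-\mu-1}$.
\end{lemma}

\begin{proof}
The second inequality holds because
$[H,f]=-\nabla f\cdot\nabla-\frac12(\Delta f)$. For the first, use \eqref{HS}
with $t=0$ and $n=2$. We have $[R(z),f]=-R(z)[H,f]R(z)$ and
$\|R(z)\|_{L^2\to\cD}\ls|\eta|^{-1}$ on $\supp\tilde g$. The two factors
$|\eta|^{-1}$ are cancelled by $|\bar\partial\tilde g|\ls\eta^2$.
\end{proof}

\begin{lemma}\label{lem:source}
For real $g$, $t\ge0$ and $b,\sigma>0$,
\begin{align*}
\|\chi^+_{b+\sigma}K_tU_t\chi^-_b\|\ls\sigma^{-1}\lan t\ran^{-\mu}.
\end{align*}
\end{lemma}

\begin{proof}
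For $\sigma\le1$, the bound on $\|K_t\|$ suffices. For $\sigma>1$, let $f$ be
the mollification of $\chi^+_{b+\sigma/2}$ at scale $\sigma/2$. Then $f$ is
real, $f=0$ for $|x|\le b$, $f=1$ for $|x|\ge b+\sigma$, and
$\|\nabla f\|_\infty+\|\Delta f\|_\infty\ls\sigma^{-1}$. Hence
$\chi^+_{b+\sigma}K_tU_t\chi^-_b=\chi^+_{b+\sigma}[f,K_tU_t]\chi^-_b$. Since $f$
commutes with $W_t$,
\begin{align*}
[f,K_tU_t]=\big[[f,g(H)],W_t\big]U_t+K_t[f,U_t].
\end{align*}
The first term is $O(\sigma^{-1}\lan t\ran^{-\mu})$ by \eqref{comm} and
\eqref{W}. As $K_t^*=-K_t$, the adjoint of the second term is, by \eqref{heis},
\begin{align*}
-(U_t^{-1}fU_t-f)\,U_t^{-1}K_t=-i\int_0^tU_r^{-1}[H,f]\,U(r,t)\,K_t\,dr.
\end{align*}
By \eqref{UD} and Lemma \ref{lem:comm}, the integrand has norm
$O(\sigma^{-1}\lan t\ran^{-\mu-1})$. So the integral is
$O(\sigma^{-1}\lan t\ran^{-\mu})$ as well.
\end{proof}

\begin{thebibliography}{99}

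\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators}, Graduate
Studies in Mathematics 168, Amer. Math. Soc., 2015.

\bibitem{AFPS} J. Arbunich, J. Faupin, F. Pusateri and I. M. Sigal,
\emph{Maximal speed of quantum propagation for the Hartree equation},
arXiv:2302.10519.

\bibitem{APSS} J. Arbunich, F. Pusateri, I. M. Sigal and A. Soffer,
\emph{Maximal speed of quantum propagation}, Lett. Math. Phys. 111 (2021);
arXiv:2011.04570.

\bibitem{BLPS} T. Braester, H. Luo, G. Peykanu and S. Solomakha,
\emph{Lieb--Robinson bounds via the Combes--Thomas estimate}, arXiv:2610.28927.

\bibitem{BFL} S. Breteaux, J. Faupin, M. Lemm, D. H. Ou Yang, I. M. Sigal and
J. Zhang, \emph{Light cones for open quantum systems}, arXiv:2303.08921.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
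of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CT} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34
(1973), 251--270.

\bibitem{Dav} E. B. Davies, \emph{Spectral Theory and Differential Operators},
Cambridge University Press, 1995.

\bibitem{GK} F. Germinet and A. Klein, \emph{Operator kernel estimates for
functions of generalized Schr\"odinger operators}, Proc. Amer. Math. Soc. 131
(2003), 911--920.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{\'Equation de Schr\"odinger
avec champ magn\'etique et \'equation de Harper}, in: Schr\"odinger Operators,
Lecture Notes in Physics 345, Springer, 1989, 118--197.

\bibitem{HLS} B. Hinrichs, M. Lemm and O. Siebert, \emph{On Lieb--Robinson
bounds for a class of continuum fermions}, arXiv:2310.17736.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics
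II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{Rem} C. Remling, \emph{Finite propagation speed and kernel estimates
for Schr\"odinger operators}, Proc. Amer. Math. Soc. 135 (2007), 3329--3340.

\bibitem{SS} I. M. Sigal and A. Soffer, \emph{Local decay and propagation
estimates for time-dependent and time-independent Hamiltonians}, preprint,
Princeton University, 1988.

\bibitem{SW} I. M. Sigal and X. Wu, \emph{On propagation of information in
quantum mechanics and maximal velocity bounds}, Lett. Math. Phys. 115 (2025),
article 17; arXiv:2409.01473.

\bibitem{Sk} E. Skibsted, \emph{Propagation estimates for $N$-body
Schr\"odinger operators}, Comm. Math. Phys. 142 (1991), 67--98.

\end{thebibliography}

\end{document}
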